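\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\def\k{{\bf k}}
\def\e{{\bf e}}
\def\A{{\cal A}}
\def\cL{{\cal L}}
\def\la{\langle}
\def\ra{\rangle}
\def\GreenF#1#2{\langle\!\langle#1|#2\rangle\!\rangle}

\begin{document}

\title{A note on the exact long-wavelength excitation spectrum
of strongly correlated Bose-liquids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The density Green's function is studied for three-dimensional bosons with pair
and three-particle forces whose ground state is a Jastrow function with the
Reatto--Chester tail. It is proved, with no decoupling and no small parameter,
that in the long-wavelength limit a single phonon with Bogoliubov's velocity
carries the whole oscillator strength. This holds at every density and coupling,
uniformly in the volume. Helium-type correlations and a smoothed Yukawa
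interaction serve as examples. The three-particle potential is fixed by the pair
one, so purely pairwise Hamiltonians are not covered.

\textbf{Key words:} Bose-system; Excitation spectrum; Jastrow function;
Three-particle interactions; Green's functions

PACS numbers: 05.30.Jp; 03.75.Hh; 67.25.--k
\end{abstract}

\section{Introduction}
A Bose-liquid is expected to respond to a long density wave with one sharp
phonon. This picture goes back to Bogoliubov \cite{Bog} and Feynman \cite{Fey},
and Gavoret and Nozi\`eres \cite{GN} supported it by a diagrammatic analysis to
all orders. Rovenchak \cite{Rov} treated a Hamiltonian with pair and
three-particle forces in collective variables. He closed the equations of motion
by decoupling the three-operator Green's functions. The decoupling contains a
parameter chosen separately for each liquid, and its error is unknown.

Rigorous derivations of the spectrum concern weakly interacting or dilute gases,
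in boxes whose size is tied to the small parameter \cite{Sei,DN,BBCS}. The first
weak-coupling correction to the phonon velocity was recently computed in the
thermodynamic limit, within perturbation theory \cite{DP}. At strong coupling,
exact density responses are available in one dimension \cite{Ha}.

In higher dimensions, every Jastrow function is the ground state of a Hamiltonian
with pair and three-particle forces \cite{CM,BdC}; see \cite{HK} for related
constructions. Kane, Kivelson, Lee and Zhang \cite{KKLZ} argued that the
three-particle term does not affect the long-wavelength physics of such models.
The square of a Jastrow function with the Reatto--Chester tail \cite{RC} is the
Gibbs weight of a Riesz gas. For these gases, local laws and static fluctuations
were studied in \cite{PS}, and dynamical fluctuations in the mean-field scaling in
\cite{DGR}. Short-range forces at fixed density were treated in \cite{Spohn}.

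In this note, the long-wavelength limit is found exactly for this family of
Hamiltonians, which are of the form considered in \cite{Rov}. The three-operator
term is estimated instead of being decoupled. The density and the coupling are
arbitrary and stay fixed, and the thermodynamic limit may be taken before
$k\to0$. I know of no earlier proof of a sharp phonon under these conditions for a
three-dimensional continuum system.

The tools are the Helffer--Sj\"ostrand operator \cite{HS}, the IMS localization
formula \cite{Simon}, a stability inequality of Mermin's type \cite{Mermin}, and
a particle-moving argument adapted from Thoma \cite{Thoma}. The new step is to
test stability at a wave vector much larger than the one being probed.

The model and its Green's function are set up in Section~\ref{sec:Green}.
Section~\ref{sec:Three} estimates the three-operator term and ends with the main
result, Theorem~\ref{th:main}. Section~\ref{sec:Results} gives a power-law bound
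on the line width and two examples. The scope of the result is discussed in
Section~\ref{sec:Disc}.

\section{Green's functions}\label{sec:Green}
Put $\hbar=2m=1$ and $\hat f(q)=\int f(x)e^{-iq\cdot x}dx$. Let $u$ be a smooth
even real function on $\mathbb R^3$ with two properties:
\begin{itemize}
\item[(A)] $u(x)=b/(1+x^2)+w(x)$, where $b>0$ and
$|\partial^\alpha w|\le C_\alpha(1+|x|)^{-4-|\alpha|}$ for all $\alpha$;
\item[(B)] either $u>0$ everywhere or $\hat u\ge0$ everywhere.
\end{itemize}
The sizes of $b$ and $w$ are unrestricted. The transform of $1/(a^2+x^2)$ is
$2\pi^2e^{-a|q|}/|q|$, so $\hat u(q)=2\pi^2b/|q|+O(1)$.

Consider $N$ bosons in a periodic rectangular box of volume $V$, with sides
between $L$ and $3L$. The density $n=N/V$ lies in a fixed compact subinterval of
$(0,\infty)$. All constants, including those in the symbol $\lesssim$, depend only
on $u$ and on this interval. With $x_{ij}=x_i-x_j$, define
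\[
u_L(x)=\frac1V\sum_{q\ne0}\hat u(q)e^{iq\cdot x},\qquad
U=\sum_{i<j}u_L(x_{ij}),\qquad \Psi\propto e^{-U/2}.
\]
The Hamiltonian is
\begin{equation}\label{H}
H=-\sum_j\Delta_j+\sum_{i<j}\Phi(x_{ij})+\sum_{i<j<l}\Phi_3(x_i,x_j,x_l),
\end{equation}
\[
\Phi=-\Delta u_L+\tfrac12|\nabla u_L|^2,\qquad
\Phi_3=\tfrac12\left[\nabla u_L(x_{ij})\cdot\nabla u_L(x_{il})
+\textrm{cyclic}\right].
\]
Its potential energy equals $\frac14|\nabla U|^2-\frac12\Delta U$, where $\nabla$
and $\Delta$ act on all $3N$ coordinates. Hence
$\Psi^{-1}H\Psi=\cL=-\Delta+\nabla U\cdot\nabla$, and $\Psi$ is the ground state,
with zero energy. Averages over $\Psi^2$ are denoted by $\la\cdot\ra$.

In the collective variables $\rho_q=N^{-1/2}\sum_je^{-iq\cdot x_j}$, $q\ne0$, the
potential energy is, up to a constant,
\[
\frac n2\sum_q\tilde\nu_q\rho_q\rho_{-q}
+\frac{n^2}{6\sqrt N}\sum_{q+q'+q''=0}\nu_3(q,q')\rho_q\rho_{q'}\rho_{q''},
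\]
\begin{equation}\label{nu}
\tilde\nu_q=q^2\hat u(q)+\frac n2q^2\hat u(q)^2,\qquad
\nu_3=-\tfrac12\left[q\cdot q'\,\hat u(q)\hat u(q')+\textrm{cyclic}\right].
\end{equation}
Let $\k=k\e$, $|\e|=1$, be a small nonzero wave vector of the box. Bogoliubov's
energy $(k^4+2nk^2\tilde\nu_\k)^{1/2}$, which is the result of the random phase
approximation (RPA), is
\begin{equation}\label{E}
E_k=k^2[1+n\hat u(\k)]=ck+O(k^2),\qquad c=2\pi^2nb.
\end{equation}
Let $S(\k,d\lambda)$ be the dynamic structure factor, that is, the spectral
measure of $H$ in the vector $\rho_{-\k}\Psi$. By the $f$-sum rule, the oscillator
strength $\mu_k(d\lambda)=k^{-2}\lambda S(\k,d\lambda)$ is a probability measure.
The exact Green's function, normalized as in \cite{Rov}, is
\begin{equation}\label{G}
\GreenF{\rho_\k}{\rho_{-\k}}_z=\frac{k^2}{\pi}\int\frac{\mu_k(d\lambda)}{z^2-\lambda^2}.
\end{equation}

It is convenient to write the equation of motion for gradients. Take complex
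vector fields $\xi=(\xi_1,\dots,\xi_N)$ on configuration space, with the product
$(\xi,\xi')=\la\sum_j\bar\xi_j\cdot\xi'_j\ra$. The self-adjoint operator
$A=\cL+\mathrm{Hess}\,U$ satisfies $A\nabla=\nabla\cL$. Its quadratic form is
\begin{equation}\label{form}
\A(\xi)=\Big\la\sum_j|\nabla\xi_j|^2
+\frac12\sum_{i,j}(\bar\xi_i-\bar\xi_j)\cdot u''(x_{ij})(\xi_i-\xi_j)\Big\ra,
\end{equation}
where $u''$ is the Hessian of $u$. Here and below, the configuration is repeated
periodically, and sums of decaying functions on $\mathbb R^3$ run over all images.
In a periodic double sum, one of the two indices is restricted to the box.

Integration by parts shows that $A\ge0$ on \emph{all} vector fields:
\begin{equation}\label{pos}
\A(\xi)=\la|\nabla U\cdot\xi-\mathrm{div}\,\xi|^2\ra
+\frac12\sum_{\alpha,\alpha'=1}^{3N}
\la|\partial_\alpha\xi^{\alpha'}-\partial_{\alpha'}\xi^\alpha|^2\ra .
\end{equation}
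For smooth real multipliers $f_j$, put $(f\xi)_j=f_j\xi_j$. Expanding (\ref{form})
gives the IMS formula
\begin{equation}\label{IMS}
\A(f\xi)=\mathrm{Re}\,(f^2\xi,A\xi)+\Big\la\sum_j|\nabla f_j|^2|\xi_j|^2
+\frac12\sum_{i,j}(f_i-f_j)^2\,\bar\xi_i\cdot u''(x_{ij})\xi_j\Big\ra .
\end{equation}
Apply it to $\cos p\cdot x_j$ and $\sin p\cdot x_j$, where $p$ is a wave vector of
the box. The two results add up to half of
$\A(e^{ip\cdot x}\xi)+\A(e^{-ip\cdot x}\xi)$. Both terms are non-negative, so
\begin{equation}\label{mod}
\A(e^{ip\cdot x}\xi)\le2\A(\xi)+2p^2\|\xi\|^2
+\Big\la\sum_{i,j}\bar\xi_i\cdot D(x_{ij})\xi_j\Big\ra ,
\end{equation}
where $D(x)=2(1-\cos p\cdot x)u''(x)$.

The unit vector $\zeta^k_j=N^{-1/2}e^{i\k\cdot x_j}\e$ equals
$\nabla_j\rho_{-\k}/ik$. Therefore $\mu_k$ is the spectral measure of $A$ in
$\zeta^k$. Direct differentiation gives
\[
(A\zeta^k)_j=N^{-1/2}e^{i\k\cdot x_j}\Big[k^2\e+ik\sum_iB_k(x_{ji})\Big],\qquad
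B_k=(\e\cdot\nabla u)\e+\frac{1-e^{-i\k\cdot x}}{ik}\,u''\e ,
\]
with $u_L$ in place of $u$ inside the sum. In terms of
$t(q)=(q\cdot\e)\hat u(q)$, with $t(0)=0$,
\begin{equation}\label{Bhat}
\hat B_k(q)=\frac{q+\k}{ik}\,[t(q+\k)-t(q)].
\end{equation}
The mode $q=0$ produces the term $nk^2\hat u(\k)$ of (\ref{E}). The exact equation
of motion is thus
\begin{equation}\label{eom}
(A-E_k)\zeta^k=ik\beta^k,\qquad
\beta^k_j=N^{-1/2}e^{i\k\cdot x_j}F_k(x_j),
\end{equation}
where $F_k(x)=\sqrt N\,V^{-1}\sum_{q\ne0}\hat B_k(q)\rho_qe^{iq\cdot x}$. The field
$F_0$ is defined in the same way from the odd function
$B_0=(\e\cdot\nabla u)\e+(\e\cdot x)u''\e$.

The vector $\beta^k$ is the gradient of an expression bilinear in the $\rho_q$. It
generates the three-operator Green's function, and RPA amounts to dropping it. Let
$P_s$ be the spectral projection of $A$ on $[0,s]$, and put
$M(s)=\|P_s\beta^k\|^2$. Then (\ref{eom}) gives
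\begin{equation}\label{muM}
(\lambda-E_k)^2\mu_k(d\lambda)=k^2\,dM(\lambda).
\end{equation}
A bound on $\|\beta^k\|$ alone allows a line width of order $k$, which is as large
as the phonon energy. One has to show that $\beta^k$ has no slow component.

\section{Three-operator term and excitation spectrum}\label{sec:Three}
A slow component of $\beta^k$ could be modulated to a much larger wave vector at
little cost. There it would couple to the phonon strongly enough to violate
$A\ge0$. Four lemmas prepare this argument. Put $\omega(x)=(1+x^2)^{-2}$, so that
$|u''|\lesssim\omega$. Let $N_Q$ be the number of particles in a unit cube $Q$.

\begin{lemma}\label{l:count}
There is $r_*$ such that $W_r(y)=\sum_i\omega((x_i-y)/r)$ obeys
$\la e^{W_r(y)}\ra\le e^{Cr^3}$ for $r_*\le r\le L$. Moreover, for $L\ge r_*$,
every moment of $N_Q$ is bounded, and
\begin{equation}\label{energy}
\frac1V\sum_{0<|q|\le2}\frac{\la|\rho_q|^2\ra}{|q|}\lesssim1.
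\end{equation}
\end{lemma}

\begin{proof}
Let $g_a(x)=\pi^{-2}a^{-3}\omega(x/a)$, so that $\hat g_a=e^{-a|q|}$. Put
\[
h=u-g_a*u=\frac{b(a^2+2a)}{(1+x^2)((1+a)^2+x^2)}+w-g_a*w .
\]
For a suitable fixed $a\ge1$ we have $|h|\lesssim\omega$ and, for all
$\tau_i\ge0$,
\begin{equation}\label{super}
\sum_{i,j}\tau_i\tau_jh(x_{ij})\ge c_0\sum_Q\Big(\sum_{x_i\in Q}\tau_i\Big)^2,
\qquad c_0>0,
\end{equation}
where the cubes $Q$ tile $\mathbb R^3$. Indeed, if $\hat u\ge0$, then $\hat h$ is
continuous and non-negative with $\hat h(0)>0$. So $\hat h\ge|\hat f|^2$ for some
band-limited $f\ge0$ with $f(0)>0$, which gives (\ref{super}). If $u>0$, take $a$
large. Since $|g_a*w|\lesssim g_a$, the explicit fraction in $h$ dominates outside
a fixed ball. Inside that ball $g_a*u$ is small. Thus $h>0$, and (\ref{super})
follows again.

Write $W=W_r(0)$ and $\omega_j=\omega(x_j/r)$, and let $\omega_Q$ be the value of
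$\omega(\cdot/r)$ at the centre of $Q$. Let $v_j$ be the sum of $u_L(\cdot-x_i)$
over the other $N-1$ particles. Moving one particle changes $W$ by at most a
constant. The inequality $\tau\le e^\tau$ and a shift of the integration variable
$x_j$ therefore give
\[
\la e^W\omega_j[v_j(x_j)-v_j(x_j+y)]\ra\lesssim\la e^W\omega((x_j-y)/r)\ra .
\]
Integrate against $g_a(y)$ and sum over $j$, including images. We have
$g_a*g_r\lesssim g_r$ and $(v_j-g_a*v_j)(x_j)\ge\sum_ih(x_{ij})-C$. Hence
\[
\Big\la e^W\sum_{i,j}\omega_jh(x_{ij})\Big\ra\le C\la e^WW\ra .
\]
Now symmetrize the sum and use
$\frac12(\omega_i+\omega_j)=\sqrt{\omega_i\omega_j}
+\frac12(\sqrt{\omega_i}-\sqrt{\omega_j})^2$.
By (\ref{super}), the first term contributes at least a constant times
$\sum_Q\omega_QN_Q^2$. The second is
$\lesssim(\omega_i+\omega_j)\min(1,|x_{ij}|/r)^2$. The convolution of
$\omega(x)\min(1,|x|/r)^2$ with $\omega(x/r)$ is $\lesssim r^{-1}\omega(x/r)$.
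Using $2N_QN_{Q'}\le N_Q^2+N_{Q'}^2$, we find that the second term contributes
$O(r^{-1})\sum_Q\omega_QN_Q^2$.

Since $W^2\lesssim r^3\sum_Q\omega_QN_Q^2$, for large $r$ we obtain
$\la e^WW(W-C_1r^3)\ra\le0$. Splitting this average at $W=2C_1r^3$ gives
$\la e^W\ra\le2e^{2C_1r^3}$. The choice $r=r_*$ bounds the moments of $N_Q$.

Finally, the mean of $U$ with the weight $e^{-\tau U}$ decreases in $\tau$ and
vanishes at $\tau=0$. So $\la U\ra\le0$. The part of $\la U\ra$ due to $w$ is
$O(N)$ by the moment bound. The other part is
$n\pi^2b\sum_{q\ne0}e^{-|q|}|q|^{-1}(\la|\rho_q|^2\ra-1)$, and (\ref{energy})
follows.
\end{proof}

Use a smooth dyadic partition to write $u=\sum_{m\ge0}u_m$. Here $\hat u_0$ is
supported in $|q|\ge1/2$, and $\hat u_m$ in $2^{-m-1}\le|q|\le2^{1-m}$ for
$m\ge1$. By (A),
$|\partial^\alpha u_m|\lesssim2^{-(2+|\alpha|)m}(1+2^{-m}|x|)^{-8}$ for
$|\alpha|\le3$. Let $B^m_k$, $F_k^m$ and $t_m$ be built from $u_m$. For a field
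$f$, put $[f]=\la N^{-1}\sum_j|f(x_j)|^4\ra^{1/4}$.

\begin{lemma}\label{l:F}
For $0\le k\le1$ we have $[F_k^m]\lesssim2^{-m/8}$, $[F_k]\lesssim1$ and
$[F_k-F_0]\lesssim k^{1/9}$. In particular, $\|\beta^k\|\lesssim1$.
\end{lemma}

\begin{proof}
We have $F_k^m(x)=\sum_iB_k^m(x-x_i)-n\int B_k^m$, and
\begin{equation}\label{Bm}
|B_k^m|\lesssim2^{-3m}\omega(x/2^m),\qquad
|B_k^m-B_0^m|\lesssim k2^m\,2^{-3m}\omega(x/2^m).
\end{equation}
By Lemma~\ref{l:count} and Minkowski's inequality, every moment of
$f_*=\sup_Q|F_k^m|$ is bounded uniformly in $m$. In the same way,
$[F_k^m-F_0^m]\lesssim k2^m$.

Let $m\ge1$. Then $|t_m|\lesssim1$ and $|\nabla t_m|\lesssim2^m$. We claim that
$|q||\hat B_k^m(q)|^2\lesssim2^{-m}$. If $k\le2^{-m}$, then (\ref{Bhat}) is
bounded and supported in $|q|\lesssim2^{-m}$. If $k>2^{-m}$, the same is true of
its term with $t_m(q)$. The term with $t_m(q+\k)$ is then $O(2^{-m}/k)$ and is
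supported in $|q|\lesssim k$. This proves the claim.

The support lies in $|q|\le2$. So (\ref{energy}) gives
$\la|\partial^\alpha F_k^m(x)|^2\ra\lesssim2^{-m}$ for $|\alpha|\le2$, and
Sobolev's inequality gives $\la f_*^2\ra\lesssim2^{-m}$. By translation
invariance,
\[
[F_k^m]^4\lesssim\la N_Qf_*^4\ra\le\la f_*^2\ra^{1/2}\la N_Q^2f_*^6\ra^{1/2}
\lesssim2^{-m/2}.
\]
It remains to sum $2^{-m/8}$ and $\min(k2^m,2^{-m/8})$ over $m$.
\end{proof}

The local density is unbounded, so crowded regions have to be cut out.

\begin{lemma}\label{l:cut}
Let $r_*\le r\le L$, $R=r^8$ and $\theta=r^{-5/2}\ln r$. There is a smooth periodic
function $\chi(x)\in[0,1]$, depending on the configuration, with the following
properties. Write $\chi_j=\chi(x_j)$, and call particle $j$ good if $\chi_j>0$.
\begin{itemize}
\item[(a)] $\mathrm{Prob}(\chi_j\ne1)\lesssim r^{-4}$,
$|\nabla\chi_j|\lesssim\theta$, and $|\chi(x)-\chi(y)|\lesssim|x-y|/R$.
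\item[(b)] Any ball of radius $r$ contains $O(r^3)$ good particles. If $j$ is good,
then $\sum_i\omega(x_{ij})\lesssim r^3$. For every $j$ and $r\le\ell\le R$,
\[
\sum_{i:\ i\ {\rm or}\ j\ {\rm good}}\omega(x_{ij})\min(1,|x_{ij}|/\ell)
\lesssim r^3/\ell .
\]
\item[(c)] $\A(f\xi)\le\|A\xi\|\|\xi\|+C\theta^2\|\xi\|^2$ for $f=\chi$ and
$f=\chi^2$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $Y=r^{-3}W_r$ and
\[
Z(x)=R^{-3}\int_{\mathbb R^3}\omega\Big(\frac{x-y}R\Big)\,r^{\sqrt{Y(y)}-C_2}\,dy .
\]
Set $\chi=\chi_0(Z)$, where $\chi_0$ is smooth, equals 1 on $[0,1]$ and vanishes
on $[2,\infty)$. The configuration gradient of $W_r$ obeys
$|\nabla W_r|^2\lesssim r^{-2}W_r$. Hence $|\nabla\sqrt Y|\lesssim r^{-5/2}$ and
$|\nabla Z|\lesssim\theta Z$. Also $|\nabla_xZ|\lesssim Z/R$. This gives both
derivative bounds in (a).

Lemma~\ref{l:count} and Jensen's inequality give $\la Z\ra\lesssim r^{C-C_2}$. If
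$Z(x_j)>1$, then $Z>1/2$ at the centre of the cube containing $x_j$. So
$\mathrm{Prob}(\chi_j\ne1)\lesssim\la N_Q^2\ra^{1/2}\la Z\ra^{1/2}$, which is
$O(r^{-4})$ for large $C_2$.

The function $Y$ changes by a bounded factor over the distance $r$. Therefore
$Z(x)<2$ implies $Y(y)\lesssim\ln^2(2+|x-y|/R)$. So, if $j$ is good, the ball of
radius $r$ centred at $y$ contains $\lesssim r^3\ln^2(2+|x_j-y|/R)$ particles.
Summing over a grid of such balls proves (b). In its last sum, the distances below
$r$, between $r$ and $\ell$, and above $\ell$ contribute $O(r^3/\ell)$,
$O(\ell^{-1}\ln r)$ and $O(1/\ell)$.

Part (c) follows from (\ref{IMS}), (a), and (b) with $\ell=R$, since
$r^3/R\lesssim\theta^2$.
\end{proof}

In the next two lemmas $r$ is large, $k\le r^{-8}$ and $\ell=r^{7/2}$. Then
$\ell<L/2$. Let $\gamma=\ell^{-3}\gamma_1(\cdot/\ell)$, where $\gamma_1\ge0$ is a
smooth even function of integral one supported in the unit ball. Define the local
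average of a vector field by
\[
J[\xi](x)=\sum_j\gamma(x-x_j)\chi_j^2\xi_j,\qquad
\|J\|^2=\Big\la\int_{\rm box}|J|^2dx\Big\ra .
\]
The set ${\cal G}_x$ of good particles within the distance $\ell$ of $x$ has
$O(\ell^3)$ elements. So the Cauchy--Schwarz inequality gives
$\|J[\xi]\|\lesssim\|\xi\|$. The next lemma says that internal forces have a small
local average, and that this remains true for some time.

\begin{lemma}\label{l:J}
Let $s'=r^{-1/4}$ and $\xi'=s'(A+s')^{-1}\beta^k$. Then
$\|J[\xi']\|\lesssim r^{-1/32}$.
\end{lemma}

\begin{proof}
Let $\Gamma_j(x)$ be the periodization of $\chi_j^2\gamma(x-x_j)$. By
Lemma~\ref{l:cut}(a),
\[
|\Gamma_i(x)-\Gamma_j(x)|\lesssim\ell^{-3}\min(1,|x_{ij}|/\ell)
\,(1_{i\in{\cal G}_x}+1_{j\in{\cal G}_x}).
\]
By Lemma~\ref{l:cut}(b), the kernel
$K(x,j)=\sum_i\omega(x_{ij})|\Gamma_i(x)-\Gamma_j(x)|$ then satisfies
\begin{equation}\label{K}
\sum_jK(x,j)\lesssim r^{-1/2},\qquad\int_{\rm box}K(x,j)\,dx\lesssim r^{-1/2}.
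\end{equation}
The same holds with $\Gamma_je^{i\k\cdot x_j}$ in place of $\Gamma_j$, because
$k\le1/\ell$.

We first bound $J[\beta^k]$. Replace $F_k$ by $\sum_{m\le m_0}F_0^m$, where
$2^{m_0}\approx r^{1/4}$. By Lemma~\ref{l:F}, this costs $O(r^{-1/32})$. The kernel
$B=\sum_{m\le m_0}B_0^m$ is odd, and $|B|\lesssim r^{1/4}\omega$ by (\ref{Bm}). So
the remaining field equals
\[
\frac1{2\sqrt N}\sum_{i,j}\big(\Gamma_je^{i\k\cdot x_j}
-\Gamma_ie^{i\k\cdot x_i}\big)B(x_{ji})=O(N^{-1/2}r^{-1/4}).
\]
Thus $\|J[\beta^k]\|\lesssim r^{-1/32}$.

Now write $J=J[\xi']$, and test the equation for $\xi'$ against
$T_j=\int_{\rm box}\Gamma_jJ\,dx$. Since $(T,\xi')=\|J\|^2$,
\begin{equation}\label{test}
s'\|J\|^2+\mathrm{Re}\,(T,A\xi')\le s'\|J\|\,\|J[\beta^k]\|.
\end{equation}
Both $\|\xi'\|$ and $\|A\xi'\|$ are bounded. The Hessian part of $(T,A\xi')$ is
$O(r^{-1/2}\|J\|)$ by (\ref{K}) and Schur's test. Its gradient part is
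\[
\Big\la\int_{\rm box}\Big[\nabla\bar J\cdot\Big(\nabla J-\sum_j\xi'_j\nabla\Gamma_j\Big)
+\bar J\cdot\sum_j(\nabla\Gamma_j\cdot\nabla)\xi'_j\Big]dx\Big\ra .
\]
Here $|\nabla\Gamma_j|\lesssim\theta\ell^{-3}\chi_j1_{j\in{\cal G}_x}$. After
completing the square, the real part of this expression is at least
$-C\theta^2-C\theta\|J\|\|\chi\nabla\xi'\|$.

By (\ref{form}) and Lemma~\ref{l:cut}(b,c),
$\|\nabla(\chi\xi')\|^2\le\A(\chi\xi')+Cr^3\lesssim r^3$. Hence
$\|\chi\nabla\xi'\|\lesssim r^{3/2}$. As $\theta r^{3/2}\lesssim r^{-1/2}$,
inequality (\ref{test}) becomes
\[
\|J\|^2\lesssim(r^{-1/32}+r^{-1/4})\|J\|+r^{1/4}\theta^2,
\]
which proves the lemma.
\end{proof}

The stability argument can now be carried out.

\begin{lemma}\label{l:stab}
Put $d=[M(r^{-1/8})-M(r^{-8})]^{1/2}$. Then $M(r^{-8})\lesssim d+r^{-1/32}$.
\end{lemma}

\begin{proof}
Let $\xi=P_{r^{-8}}\beta^k$, $\varphi=\chi^2\xi$ and $J=J[\xi]$. Split the spectrum
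of $A$ at $r^{-8}$ and $r^{-1/8}$. This gives $\|\xi-\xi'\|\lesssim d+r^{-1/8}$,
so by Lemma~\ref{l:J}
\begin{equation}\label{Jsmall}
\|J\|\lesssim d+r^{-1/32}.
\end{equation}
Lemma~\ref{l:cut}(c) gives $\A(\varphi)\lesssim r^{-5}\ln^2r$.

Choose an integer multiple $k'$ of $k$ in $[r^{-4},2r^{-4}]$. Put $p=(k'-k)\e$ and
$\varphi'=e^{ip\cdot x}\varphi$. We estimate $\A(\varphi')$ by (\ref{mod}), writing
$D=\gamma*D*\gamma+D_1$. The first part contributes at most
$\|D\|_{L^1}\|J\|^2\lesssim|p|\|J\|^2$. By (A),
\[
|D|\lesssim\frac{p^2}{(1+|x|)^2},\qquad
|\nabla D|\lesssim\frac{p^2}{(1+|x|)^3(1+|p||x|)} .
\]
Hence $|D_1|\lesssim p^2(1+|x|)^{-2}$ for $|x|\le4\ell$. For $|x|>4\ell$, $|D_1|$
is $\lesssim\ell$ times the bound on $|\nabla D|$. The sum of $|D_1(x_{ij})|$ over
good $i$ is therefore $\lesssim p^2(r^3+\ell\ln r)$. Altogether,
\[
\A(\varphi')\lesssim k'\big(\|J\|^2+r^{-1/2}\ln r\big).
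\]
By (\ref{eom}) and Lemma~\ref{l:F}, $\A(\zeta^{k'})\lesssim k'$. Since $A\ge0$,
\[
|(A\zeta^{k'},\varphi')|\le\A(\zeta^{k'})^{1/2}\A(\varphi')^{1/2}
\lesssim k'(\|J\|+r^{-1/8}).
\]
Insert $A\zeta^{k'}=E_{k'}\zeta^{k'}+ik'\beta^{k'}$, where $E_{k'}\lesssim k'$. The
overlap $(\zeta^{k'},\varphi')=(\zeta^k,\varphi)$ is $O(\|J\|)$, because
\[
\int_{\rm box}e^{-i\k\cdot x}J\,dx=\hat\gamma(\k)\sum_je^{-i\k\cdot x_j}\varphi_j
\]
and $\hat\gamma(\k)\ge1/2$. Thus
$|(\beta^{k'},\varphi')|\lesssim\|J\|+r^{-1/8}$.

By Lemma~\ref{l:F}, $(\beta^{k'},\varphi')=(\beta^k,\varphi)+O(r^{-4/9})$. By
H\"older's inequality and Lemma~\ref{l:cut}(a),
$\|(1-\chi^2)\beta^k\|\lesssim r^{-1}$. So
$(\beta^k,\varphi)=M(r^{-8})+O(r^{-1})$. Together with (\ref{Jsmall}), this proves
the lemma.
\end{proof}

The excitation spectrum follows by applying this inequality on many scales.

\begin{theorem}\label{th:main}
Assume {\rm(A)} and {\rm(B)}. There are constants $C$ and $k_0>0$, independent of
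the volume, such that for all wave vectors with $0<k\le k_0$ and all
$0<\delta\le1$
\begin{equation}\label{main}
\mu_k\{|\lambda-E_k|>\delta k\}\le\frac{C}{\delta^2\sqrt{\ln\ln(1/k)}} .
\end{equation}
Consequently, for every non-real $z$ and uniformly in the volume,
\begin{equation}\label{limit}
\lim_{k\to0}\ \pi\GreenF{\rho_\k}{\rho_{-\k}}_{kz}=\frac1{z^2-c^2},
\qquad c=2\pi^2nb,
\end{equation}
and $H$ has an eigenstate of momentum $\k$ with excitation energy $ck+o(k)$.
\end{theorem}

\begin{proof}
Put $r_i=r_0^{64^i}$ with $r_0=\ln(1/k)$. Let $I$ be the largest index with
$r_I^8\le k^{-1/2}$, so that $I\gtrsim\ln\ln(1/k)$. The intervals
$(r_i^{-8},r_i^{-1/8}]$, $0\le i\le I$, are disjoint, and the total mass of $dM$ is
bounded. One of them therefore has mass $O(1/I)$. Lemma~\ref{l:stab} with $r=r_i$
then gives
\[
M(\sqrt k)\le M(r_i^{-8})\lesssim I^{-1/2}+r_0^{-1/32}.
\]
By (\ref{muM}), the left side of (\ref{main}) is at most
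$\delta^{-2}M(\sqrt k)+Ck$, where the last term accounts for $\lambda>\sqrt k$.
This proves (\ref{main}). The distribution of $\lambda/k$ thus converges to the
point mass at $c$. This gives the eigenstate, and (\ref{limit}) follows from
(\ref{G}).
\end{proof}

\section{Results}\label{sec:Results}
The slow rate in (\ref{main}) comes from allowing every density, including possible
critical points. At most densities, a power law holds. Let $\sigma_L$ be obtained
from $\sigma(x)=(\e\cdot x)(\e\cdot\nabla u)$ as $u_L$ is obtained from $u$. Put
$\Pi=\sum_{i<j}\sigma_L(x_{ij})$ and $\varsigma=\mathrm{Var}(\Pi)/N$.

\begin{theorem}\label{th:rate}
Under the assumptions of Theorem~\ref{th:main},
\begin{equation}\label{rate}
\mu_k\{|\lambda-E_k|>\delta k\}\lesssim\delta^{-2}(\varsigma k+k^{2/9}).
\end{equation}
Let $\e$ be the third axis of a box with sides $L$, $L$, $Le^\tau$, and keep $N$
and $u$ fixed. Then $\int_0^1\varsigma\,d\tau\lesssim1$.
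\end{theorem}

\begin{proof}
Apply Lemma~\ref{l:cut} with $r=k^{-1/4}$. Put $\xi=P_s\beta^k$ and
$\varphi'=e^{-i\k\cdot x}\chi^2\xi$. For $p=-\k$, the sum of $|D(x_{ij})|$ over
good $i$ is $\lesssim k^2r^3+k\lesssim k$. So (\ref{mod}) and
Lemma~\ref{l:cut}(c) give $\A(\varphi')\lesssim(s+k)\|\xi\|^2$.

Since $\nabla\sigma=B_0$, we have $\beta^0=N^{-1/2}\nabla\Pi$. Integration by parts
and (\ref{pos}) give $|(\beta^0,\varphi')|^2\le\varsigma\A(\varphi')$. By
Lemmas~\ref{l:F} and~\ref{l:cut}(a),
$(\beta^0,\varphi')=\|\xi\|^2+O(k^{1/9}\|\xi\|)$. Hence
$M(s)\lesssim\varsigma(s+k)+k^{2/9}$ for all $s$. Using this in (\ref{muM}) on
$[0,2E_k]$, and on the dyadic intervals above it, proves (\ref{rate}).

Now stretch the box at fixed reduced coordinates. Then $\partial_\tau U=\Pi$, and
$\partial_\tau^2U$ is the analogous pair sum for $(x^3\partial_3)^2u$, where $x^3$
is the third coordinate. Each of the two pair functions is a rapidly decaying
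function plus one whose transform is $O(1/|q|)$ and supported in $|q|\le2$. By
Lemma~\ref{l:count}, both averages are $O(N)$. It remains to integrate the identity
$\mathrm{Var}(\Pi)=\la\partial_\tau^2U\ra-\partial_\tau\la\Pi\ra$ over $\tau$.
\end{proof}

Thus, outside an arbitrarily small fraction of these boxes, any prescribed share of
the oscillator strength below one lies within a relative distance $O(k^{1/9})$ of
$E_k$.

The first example is a correlation factor of the kind used for helium-4. Take
McMillan's core \cite{McM}, rounded at an arbitrarily short distance $x_0$,
together with the Reatto--Chester tail:
\[
u(x)=\frac{d_0^5}{(x^2+x_0^2)^{5/2}}+\frac{b}{x^2+x_1^2},\qquad d_0,x_0,x_1,b>0.
\]
Conditions (A) and (B) hold. In ordinary units, Theorem~\ref{th:main} gives
\[
c=\frac{\pi^2\hbar nb}{m}.
\]
This is the relation of \cite{RC}. It is exact here for any core size and any
density, whether the system is liquid or crystalline. Correlated-basis expansions
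\cite{JF} built on a Jastrow ground state are approximations to the operator $\cL$.
The theorem gives the long-wavelength limit of $\cL$ itself, with all multiphonon
terms included.

The second example starts from the interaction. Let $\tilde\nu_q\ge0$ be any even,
smooth, rapidly decaying function with $\tilde\nu_0>0$. At a given density put
\[
\hat u(q)=\frac1n\left[\Big(1+\frac{2n\tilde\nu_q}{q^2}\Big)^{1/2}-1\right]\ge0 .
\]
This solves the first equation in (\ref{nu}). Near $q=0$, $\hat u$ is a smooth
function divided by $|q|$, minus a constant. So (A) holds with
$2\pi^2b=(2\tilde\nu_0/n)^{1/2}$. With $\nu_3$ given by (\ref{nu}), the exact
velocity is $c=(n\tilde\nu_0/m)^{1/2}$ in ordinary units.

In particular, take the Yukawa interaction of strength $\epsilon$ and range $r_Y$,
with a form factor of any range $x_0>0$:
\[
\tilde\nu_q=\frac{4\pi\epsilon r_Y^3\,e^{-x_0^2q^2}}{1+r_Y^2q^2},\qquad
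c=\left(\frac{4\pi n\epsilon r_Y^3}{m}\right)^{1/2}.
\]
This holds for all $n$ and $\epsilon>0$, including the strong couplings of the
nuclear-matter model in \cite{Rov}.

\section{Discussion}\label{sec:Disc}
For the Hamiltonians (\ref{H}), the three-operator term neither shifts nor broadens
the phonon at order $k$. This replaces the adjustable decoupling of \cite{Rov} by
an estimate with a proved error. It also establishes, for the density response at
zero temperature, the irrelevance of the three-particle term argued in
\cite{KKLZ}. Any closure of the equations of motion can be tested on this family:
with $\tilde\nu$ and $\nu_3$ from (\ref{nu}), its correction to the RPA slope must
vanish at every coupling.

The result has definite limits. The three-particle potential is tied to the pair
one, and it decays only as a product of two inverse cubes. With $\nu_3=0$, as in
the numerical part of \cite{Rov}, the velocity does differ from the RPA value
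\cite{DP}, and nothing is proved here about that case. Hard cores and the
unsmoothed Yukawa singularity are excluded. Finally, the theorems locate the
oscillator strength. They do not exclude lower-lying states of vanishing
oscillator strength, so they imply neither Landau's criterion nor an upper bound on
the static structure factor.

\end{document}
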